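\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{question}[theorem]{\sc Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\GW}{\textup{GW}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mt}{\tilde{\mathfrak{m}}}
\newcommand{\cl}{c_{\textup{low}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Disentanglement for the TASEP on trees]{A short proof of the disentanglement theorem for the TASEP on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
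We consider the totally asymmetric simple exclusion process on a Galton--Watson tree with a reservoir at the root. The disentanglement theorem of Gantert, Georgiou and Schmid bounds the generation by which the first $n$ particles have moved into $n$ different subtrees. We give a short proof, based on two races between exponential clocks and one first moment bound. It yields the original constants when the probability $p_1$ of having a single child is zero or at least $1/66$. For the remaining values of $p_1$ we increase one constant by $3/2$, and we show that the original statement is false for small positive $p_1$.
\end{abstract}

\maketitle

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles hop along directed edges and may never share a site; see \cite{L} for background. On the line, they keep their order and interact forever. On a tree with edges directed away from the root, two particles stop interacting as soon as they take different branches. The model on trees was considered in the physics literature, for example in \cite{MWE}, while tagged particles in exclusion processes on undirected trees are treated in \cite{CCGS,GS}.

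Gantert, Georgiou and Schmid \cite{GGS} studied the TASEP on Galton--Watson trees with a reservoir at the root. Their disentanglement theorem gives a generation at which the first $n$ particles have all separated, and it underlies their bounds on the current. In this article we give a short proof of this theorem. The proof never estimates how long anything takes. It only asks which of two clocks rings first.

\subsection{Model and results}

\subsubsection{TASEP on trees}
Let $(p_k)_{k\ge 0}$ be an offspring distribution with $p_0=0$ and mean $\m\in(1,\infty)$, and let $\GW$ be the law of the associated \textbf{Galton--Watson tree} $\bT$ with root $o$. We write $k_x$ for the number of children of a site $x$, $|x|$ for its distance to $o$, and $\cZ_\ell=\{x\colon |x|=\ell\}$ for the $\ell^{\text{th}}$ \textbf{generation}. Set
\[
d_{\min}:=\min\{k\colon p_k>0\},\qquad \mt:=\frac{1}{1-p_1}\sum_{k\ge2}kp_k .
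\]

Given $\bT$, we attach a Poisson clock of rate $r_{x,y}>0$ to each edge $(x,y)$ from a parent $x$ to a child $y$, and a clock of rate $\lambda>0$ to the root. The clocks are independent. The rates may depend on $\bT$ and are bounded from above. When the clock of $(x,y)$ rings, a particle at $x$ jumps to $y$ if $y$ is vacant. When the clock of the root rings, a new particle is placed at $o$ if $o$ is vacant. This process, started from the empty tree, is the \textbf{TASEP} on $\bT$, and $P_\bT$ denotes its law.

We label the particles in their order of entry. They cannot overtake each other: by induction along the path from $o$ to $x$,
\begin{equation}\label{eq:order}
\text{if particles $i<j$ both visit $x$, then $i$ leaves $x$ before $j$ arrives.}
\end{equation}
Thus a particle is blocked only by earlier ones, and induction on the label shows that every particle enters the tree and passes through all generations. The first $n$ particles are \textbf{disentangled} at generation $M$ if no site of $\cZ_{\lfloor M\rfloor}$ is visited by two of them. They are then disentangled at all later generations.

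\subsubsection{Conditions on rates}
Let $r^{\min}_\ell$ and $r^{\max}_\ell$ be the smallest and the largest rate of an edge from $\cZ_\ell$ to $\cZ_{\ell+1}$. We work under the two assumptions of \cite{GGS}.
\begin{itemize}
\item[(UE)] There is $\e\in(0,1]$ with $r_{x,y}\ge\e\, r_{x,z}$ whenever $y$ and $z$ are children of $x$.
\item[(ED)] There are $\kappa,\cl>0$ with $r^{\min}_\ell\ge\kappa\exp(-\cl\ell)$ for all $\ell\ge0$.
\end{itemize}
The statement in \cite{GGS} involves the constant
\[
c_o:=\begin{cases}
(5+\log_2\mt)/\log(1/q)&\text{if }d_{\min}=1,\\
1/\log d_{\min}&\text{if }d_{\min}>1,
\end{cases}
\qquad\text{where } q:=\frac{2p_1}{1+p_1}.
\]
We set
\begin{equation}\label{eq:c}
c:=\begin{cases}
c_o&\text{if }p_1=0\text{ or }p_1\ge 1/66,\\
c_o+3/2&\text{otherwise},
\end{cases}
\qquad
(a,b):=\begin{cases}
(c,c)&\text{if }d_{\min}=1,\\
\big(\frac{1}{d_{\min}-1},1\big)&\text{if }d_{\min}>1,
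\end{cases}
\end{equation}
and, for $n\ge2$ and with $\inf\emptyset=\infty$,
\[
\sD_n:=\inf\big\{m\in\N\colon r^{\max}_\ell\le n^{-(2+\cl c)}\log^{-3}n\text{ for all }\ell\ge m\big\}.
\]

\begin{theorem}[The disentanglement theorem]\label{thm:main}
Let $\delta>0$. For $\GW$-almost every tree $\bT$ and all rates satisfying \textup{(UE)} and \textup{(ED)}, the following holds $P_\bT$-almost surely. For all large $n$, the first $n$ particles are disentangled at generation
\begin{equation}\label{eq:main}
(1+\delta)\Big((1+a)\min\{\sD_n,n\}+2b\log_{1+\e}n\Big).
\end{equation}
Moreover, for all large $n$ they are disentangled at generation
\begin{enumerate}
\item $\sM_n=(1+a)\sD_n+b(2+\delta)\log_{1+\e}n$, \ if $\limsup_{n}\sD_n/\log n<\infty$;
\item $\sM_n=(1+a+\delta)\min\{\sD_n,n\}$, \ if $\liminf_{n}\sD_n/\log n=\infty$.
\end{enumerate}
\end{theorem}

Theorem 1.5 of \cite{GGS} consists of parts (1) and (2) with $c=c_o$ for every offspring distribution. So we obtain exactly that statement unless $0<p_1<1/66$, and the bound \eqref{eq:main} also covers rates which fall under neither case. For small positive $p_1$, a change in the constant cannot be avoided.

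\begin{proposition}\label{pro:false}
Let $p_1+p_2=1$, and define $a$, $b$ and $\sD_n$ with $c_o$ in place of $c$. Then part \textup{(1)} of Theorem \ref{thm:main} is false for some $p_1>0$, and part \textup{(2)} is false for every $p_1\in(0,1/127)$.
\end{proposition}

\subsection{Comparison with the original proof}

The only earlier proof we know of is the one in \cite[Section 2]{GGS}, and we keep three of its ideas. First, a particle following another one has a chance to turn away at each site with a vacant side exit, and a blocking particle closes only one exit. Second, as long as fewer than $n$ particles have entered, there is a vacancy near the root. Third, once all $n$ particles have entered, only those on the path to a site can still reach that site.

Most of the work in \cite{GGS} goes into showing that no particle is much beyond generation $\sD_n$ when the $n^{\text{th}}$ one enters. This takes a bound on the depth of traffic, a large deviation estimate for the return of a hole to the root, a bound on the entering time, a comparison with a subcritical branching process to find sites of small degree, and an estimate on holding times (statements 2.3--2.7 there). We do not need this conclusion. It is enough that each single edge at generation $\sD_n$ has been crossed only a few times. A single edge has a small rate whatever the degrees are, and one race between clocks gives the bound. In addition, a first moment computation replaces the decomposition of the tree into a core and line segments.

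We use no lemma of \cite{GGS}. The only limit theorem we quote is the classical one of Seneta and Heyde \cite{S,H}. It provides constants $C_\ell$ with $C_{\ell+1}/C_\ell\to\m$ such that $|\cZ_\ell|/C_\ell$ has $\GW$-almost surely a limit in $(0,\infty)$. We need only its consequence
\begin{equation}\label{eq:growth}
\lim_{\ell\to\infty}\ell^{-1}\log|\cZ_\ell|=\log\m\qquad\GW\text{-almost surely}.
\end{equation}
The first moment computation in Lemma \ref{lem:tree} is the usual one for branching random walks, see \cite{B}, and the iteration in Lemma \ref{lem:race} is the familiar one from Khas'minskii's lemma \cite{K}.

\subsection{Outline of the paper}
Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:false}, which is not needed for that proof, gives the counterexamples of Proposition \ref{pro:false}. We end with an open problem.

\section{The disentanglement theorem}\label{sec:proof}

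Suppose that two particles share a long path. We show that the later one rarely finds a side exit vacant, that the path has many side exits, and that too few particles come along to occupy them. Fix $\theta>0$ and set
\[
G_n:=\min\{\sD_n,n\},\qquad B_n:=G_n+\lceil\theta G_n\rceil,\qquad F_n:=\lceil(2+\theta)\log_{1+\e}n\rceil .
\]
Since the rates are positive and the generations are finite, $G_n\to\infty$. All we use about the constant $c$ is that
\begin{equation}\label{eq:cprop}
c\log\m\ge1,\qquad\text{and}\qquad q^{-c}\ge 6\mt/q\quad\text{if }p_1>0 .
\end{equation}
These numerical inequalities are checked at the end of the section.

\subsection{Missed chances to separate}

Let $i<j$. A site $x$ visited by both particles is \textbf{open} for $(i,j)$ if, when $j$ arrives at $x$, some child of $x$ other than the one to which $i$ jumped is vacant. Let $W_{i,j}$ be the number of open sites.

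\begin{lemma}\label{lem:open}
Assume \textup{(UE)}. Then $P_\bT$-almost surely, $\max_{i<j\le n}W_{i,j}\le F_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the time at which $j$ arrives at the $k^{\text{th}}$ open site. By \eqref{eq:order}, this is a stopping time. On $\{\sigma_k<\infty\}$, call the site $x$, let $y$ be the child taken by $i$, and let $z\ne y$ be a vacant child. The site $z$ stays vacant while $j$ is at $x$. Hence $j$ can follow $i$ only if the clock of $(x,y)$ rings before that of $(x,z)$. Given the past, this has probability
\[
\frac{r_{x,y}}{r_{x,y}+r_{x,z}}\le\frac1{1+\e}.
\]
If $j$ does not follow $i$, then $\sigma_{k+1}=\infty$. Therefore $P_\bT(W_{i,j}>F)\le(1+\e)^{-F}$ for all $F\in\N$. In particular, every $W_{i,j}$ is almost surely finite, and
\[
\sum_{j\ge2}\sum_{i<j}P_\bT(W_{i,j}>F_j)\le\sum_{j\ge2}j^{-1-\theta}<\infty .
\]
By the Borel--Cantelli lemma, $W_{i,j}\le F_j$ for all but finitely many pairs. As $F_n$ increases to infinity, the claim follows.
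\end{proof}

\subsection{Side exits in the Galton--Watson tree}

A path through $x$ has $k_x-1$ side exits at $x$. The next lemma says that a long path has many side exits, even if we disregard some of its sites. For $B,F\in\N$, let
\[
L(B,F):=\lceil(1+\theta)(aB+bF)\rceil .
\]

\begin{lemma}\label{lem:tree}
For $\GW$-almost every tree, the following holds for all but finitely many pairs $(B,F)$. If $\gamma$ is a directed path of $L(B,F)$ sites starting in $\cZ_B$, and $S\subseteq\{x\in\gamma\colon k_x\ge2\}$ has at most $F$ elements, then
\begin{equation}\label{eq:exits}
\sum_{x\in\gamma\setminus S}(k_x-1)\ge B .
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L(B,F)$. If $d_{\min}>1$, the sum is at least $(L-F)(d_{\min}-1)\ge B$.

Let $d_{\min}=1$. Put $s:=q/6$, $u:=s/\mt$ and $w(k):=s^{k-1}+u\mathbf 1_{\{k\ge2\}}$. Since $ks^{k-1}\le2s$ for $k\ge2$,
\[
\sum_{k\ge1}kp_kw(k)\le p_1+(1-p_1)(2s+u\mt)=p_1+(1-p_1)\frac q2=q .
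\]
Let $X:=\sum_\gamma\prod_{x\in\gamma}w(k_x)$, where the sum is over the directed paths of $L$ sites starting in $\cZ_B$. Conditioning on one generation at a time shows that $X$ has mean at most $\m^Bq^L$. If \eqref{eq:exits} fails for some $\gamma$ and $S$, then
\[
X\ge u^{|S|}\prod_{x\in\gamma\setminus S}s^{k_x-1}\ge u^Fs^B .
\]
We have $\m/s\le1/u\le q^{-c}$ by $\m\le\mt$ and \eqref{eq:cprop}. So by Markov's inequality, a failure has probability at most
\[
(\m/s)^Bu^{-F}q^L\le q^{L-c(B+F)}\le q^{\theta c(B+F)} .
\]
This is summable over $(B,F)\in\N^2$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The number of particles through a site}

We let a slow clock race against the motion near the root.

\begin{lemma}\label{lem:race}
Let $U$ be a finite subtree of height $h$ containing $o$, and let $\rho$ be the minimum of $\lambda$ and the rates of its edges. Let $\tau$ be the first time at which particle $n$ enters or $U$ is fully occupied. If $A$ is a set of edges of total rate $r$ and $K\in\N$, then
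\[
P_\bT\big(\text{the clocks of $A$ ring at least $K$ times by time $\tau$}\big)\le\Big(\frac{n(h+2)\,r}{\rho}\Big)^{K}.
\]
\end{lemma}

\begin{proof}
Call a change of the configuration on $U$ a \textbf{step}. Each particle causes at most $h+2$ steps. So there are at most $N:=n(h+2)$ steps up to time $\tau$, and the last of them occurs at $\tau$.

At a stopping time $\sigma<\tau$, take a vacant site of $U$ closest to the root. It is the root or has an occupied parent. Hence there is a clock of rate at least $\rho$ such that the next step occurs no later than its next ring. Given the past, a clock of $A$ therefore rings after $\sigma$ and no later than the next step with probability at most $r/\rho$. (This is trivial if the chosen clock belongs to $A$.) A union bound over the at most $N$ remaining steps shows that a clock of $A$ rings in $(\sigma,\tau]$ with conditional probability at most $Nr/\rho$. Apply this at time $0$ and at the first $K-1$ rings in $A$.
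\end{proof}

\begin{proposition}\label{pro:traffic}
Assume \textup{(ED)} and let $\bT$ satisfy \eqref{eq:growth}. Then $P_\bT$-almost surely, for all large $n$, every site of $\cZ_{B_n}$ is visited by at most $B_n$ of the first $n$ particles.
\end{proposition}

\begin{proof}
Write $G=G_n$. If $G=n$, there is nothing to prove, so let $G=\sD_n$. Let $h$ be the first generation with at least $n$ sites, and let $U$ consist of the generations $0,\dots,h$. Then the time $\tau$ in Lemma \ref{lem:race} is the entering time of particle $n$. By \eqref{eq:growth} and \eqref{eq:cprop} we have $h\le(c+o(1))\log n$, so (ED) gives $\rho\ge n^{-\cl c-o(1)}$. Thus, for large $n$,
\[
\frac{n(h+2)\,r^{\max}_G}{\rho}\le n^{-1+o(1)}\le n^{-1/2}.
\]
Apply Lemma \ref{lem:race} to each single edge from $\cZ_G$ to $\cZ_{G+1}$. The probability that one of these edges rings at least $\lceil\theta G\rceil$ times by time $\tau$ is at most
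\[
|\cZ_{G+1}|\,n^{-\theta G/2}\le\big(2\m\, n^{-\theta/2}\big)^{G}\le n^{-2}
\]
for large $n$, by \eqref{eq:growth} and since $G_n\to\infty$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$.

For the other $n$, fix $y\in\cZ_{G+1}$ and consider those of the first $n$ particles which ever visit $y$. At time $\tau$, each of them has already crossed the edge into $y$, or sits on one of the $G+1$ ancestors of $y$. So there are at most $(\lceil\theta G\rceil-1)+(G+1)=B_n$ of them. As $B_n\ge G+1$, the same bound holds for the sites of $\cZ_{B_n}$.
\end{proof}

\subsection{Proof of the disentanglement theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be so large that the conclusions of Lemma \ref{lem:open} and Proposition \ref{pro:traffic} hold, and that Lemma \ref{lem:tree} applies to $(B_n,F_n)$. Put $L_n:=L(B_n,F_n)$, and suppose that two particles $i<j\le n$ visit the same site of generation $B_n+L_n$. Let $\gamma$ be their common path through the generations $B_n,\dots,B_n+L_n-1$, and let $S$ be the set of its open sites. Then $|S|\le F_n$ by Lemma \ref{lem:open}, so \eqref{eq:exits} holds with $B=B_n$.

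When $j$ arrived at a site $x\in\gamma\setminus S$, all $k_x-1$ side exits were occupied. The particles occupying them have labels less than $j$ by \eqref{eq:order}. They have visited the first site of $\gamma$, and they left the common path at $x$, so different sites $x$ give different particles. Counting also $i$ and $j$, the first site of $\gamma$ is visited by at least
\[
2+\sum_{x\in\gamma\setminus S}(k_x-1)\ge B_n+2
\]
of the first $n$ particles. This contradicts Proposition \ref{pro:traffic}. Hence the first $n$ particles are disentangled at generation
\[
B_n+L_n\le(1+\theta)^2\big((1+a)G_n+2b\log_{1+\e}n\big)+O(1),
\]
and choosing $(1+\theta)^2<1+\delta$ gives \eqref{eq:main}. Parts (1) and (2) follow from \eqref{eq:main} with a smaller value of $\delta$, since $G_n=\sD_n=O(\log n)$ in the first case and $\log n=o(G_n)$ in the second.
\end{proof}

\begin{proof}[Verification of \eqref{eq:cprop}]
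If $p_1=0$, use $\m\ge d_{\min}$. Otherwise, note that $\m\ge2-p_1$ and $\mt\ge2$, so that
\[
q^{-c_o}=\exp(5+\log_2\mt)\ge\tfrac12e^6\,\mt>201\,\mt .
\]
For $p_1<1/66$, this gives $q^{-c}\ge q^{-c_o-1}\ge6\mt/q$, and we have $c\log\m\ge\frac32\log\frac{131}{66}>1$. For $p_1\ge1/66$, we have $6/q\le201$, which is the second inequality in \eqref{eq:cprop}. The first one follows from $6\log(2-p_1)+\log q\ge0$. This holds because the left-hand side is concave in $p_1$, positive at $1/66$ and zero at $1$.
\end{proof}

\begin{remark}\label{rem:c}
The proof works for any $c$ satisfying \eqref{eq:cprop}. In particular, $c_o$ can be kept for $0<p_1<1/66$ whenever it satisfies these two inequalities.
\end{remark}

\section{Counterexamples for small \texorpdfstring{$p_1$}{p1}}\label{sec:false}

The constant $c_o$ tends to $0$ as $p_1\downarrow0$ with $\mt$ fixed. It originates in \cite[Lemma 2.2]{GGS}, which asserts that paths of length about $(c_o\log2)H$ contain $H$ branching sites. This is impossible once $c_o\log 2<1$. We now show that the theorem itself is affected.

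\begin{proof}[Proof of Proposition \ref{pro:false}]
Here $|\cZ_\ell|\le2^\ell$ and $c_o=6/\log(1/q)$.

For part (1), choose $p_1$ such that $c_o=1/4$, and let $r_{x,y}=e^{-20|x|}$ and $\delta=1/2$. Then $\e=1$, $\cl=20$ and $\sD_n\sim0.35\log n$, so $\sM_n<1.35\log n$ for large $n$. Since $1.35\log2<1$, this generation has fewer than $n$ sites, and the first $n$ particles cannot be disentangled there.

For part (2), note that $p_1<1/127$ is equivalent to $c_o\log2<1$. Choose $\xi>1$ with $(c_o+6/\xi)\log2<1$, and put $\alpha:=2+\xi c_o$. Fix an infinite ray $o=x_0,x_1,\dots$ and let
\[
r_{x,y}:=\begin{cases}(|x|+1)^{-2\alpha}&\text{if $x$ is on the ray},\\ e^{-\xi|x|}&\text{otherwise}.\end{cases}
\]
Then (UE) holds with $\e=1$ and (ED) holds with $\cl=\xi$. Moreover, $\sD_n=n^{1/2+o(1)}$, so we are in case (2) and $M:=\lceil\sM_n\rceil=n^{1/2+o(1)}$.

Let $g:=\lceil(c_o+6/\xi)\log n\rceil$, so that $2^g=o(n)$. Let $A$ be the set of edges $(x,y)$ with $x$ off the ray and $|x|\ge g$. Its total rate is $O(2^ge^{-\xi g})=o(n^{-\alpha-3})$. We apply Lemma \ref{lem:race} with $U=\{x_0,\dots,x_{M+1}\}$, for which $\rho=n^{-\alpha+o(1)}$, and $K=1$. It shows that with probability tending to $1$, no clock of $A$ rings by time $\tau$.

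On this event, two of the first $n$ particles visit $x_M$. This is clear if $U$ is fully occupied at time $\tau$. Otherwise, the tree contains $n$ particles at time $\tau$, and each of them is in a generation at most $g$ or at a child of a site of the ray. At most $2^{g+1}+2M=o(n)$ of these locations lie outside the subtree of $x_M$, so at least two particles have reached $x_M$. Thus the probability of disentanglement at generation $\sM_n$ tends to $0$.
\end{proof}

\section{An open problem}

For $p_1+p_2=1$, the statement with the original constant is true if $p_1\ge1/66$ and false if $0<p_1<1/127$. We have not located the transition.

\begin{question}
For which offspring distributions not covered by Remark \ref{rem:c} does Theorem \ref{thm:main} hold with $c=c_o$?
\end{question}

\end{document}
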